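\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[headings]{fullpage}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{ClassicalSN}{Classical Skolem--Noether Theorem}
\newtheorem*{InfiniteSN}{Infinite-Dimensional Skolem--Noether Theorem}
\newtheorem*{InfiniteLift}{Infinite-Dimensional Lifting Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Out}{Out}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Oo}{\mathcal{O}}
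\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\tW}{\widetilde{W}}

\begin{document}

\title{Infinite-dimensional semisimplicity modulo the socle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Skolem--Noether theorem, finite rank operator, Calkin algebra,
pseudocompact ring, almost invariant subspace}

\subjclass[2020]{Primary: 16S50, 16W20; Secondary: 15A04, 16W80, 47L10}

\begin{abstract}
We prove that every algebra automorphism of $\End(V)/F(V)$, the algebra of
operators on an infinite-dimensional vector space modulo those of finite rank,
is inner. No set-theoretic hypothesis is needed, in contrast with the
corresponding problem for the Calkin algebra. More generally, a left
pseudocompact semisimple ring with no artinian factor is determined, together
with its outer automorphism group, by its quotient modulo the socle. These facts
follow from a lifting theorem: for such rings, and for many others, every linear
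action that is defined only up to operators of finite rank comes from a unique
true action. We also classify the endomorphisms of $\End(V)/F(V)$ in countable
dimension. Finally, we show that all algebra automorphisms are inner for the
row-and-column-finite matrices modulo finite rank, and for the bounded operators
on a Hilbert space modulo finite rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $K$ and an infinite-dimensional $K$-vector space $V$. The operators
of finite rank form an ideal $F(V)$ of the algebra $\End(V)$, and
\[
Q(V)=\End(V)/F(V)
\]
is the algebraic counterpart of the Calkin algebra. We set out to find all of its
automorphisms. The model for an answer is the following familiar statement.

\begin{ClassicalSN}
If $V$ and $W$ are nonzero finite-dimensional $K$-vector spaces, then every
$K$-algebra homomorphism $\End(V)\to\End(W)$ is conjugate to a map
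$x\mapsto\diag(x,\dots,x)$. In particular, every $K$-algebra automorphism of
$\End(V)$ is inner.
\end{ClassicalSN}

Iovanov, Mesyan, and Reyes~\cite{IMR} carried two companions of this result, the
diagonalization theorem and the Wedderburn--Artin theorem, into infinite
dimension. Their tool is the finite topology, and the rings that replace
semisimple artinian rings in their theory are the \emph{left pseudocompact
semisimple} rings. By \cite[Theorem~3.10]{IMR} these are the products
$R=\prod\End(V_i)$, where the $V_i$ are vector spaces over division rings.
Further characterizations were found by Positselski and
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{PS}.

Isomorphisms between such rings are easy to describe, because the $V_i$ can be
recovered as minimal left ideals; see \cite[Chapter~IV]{Jacobson}. But unless $R$
is artinian, its socle $\soc(R)=\bigoplus F(V_i)$ is a proper ideal, and the ring
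$R/\soc(R)$ has no finite-dimensional precedent. Neither of the standard tools
applies to it. The minimal left ideals of $R$ have been killed, and the finite
topology induces the indiscrete topology on the quotient, since the socle is
dense.

For quotients of this kind, the answer often depends on the axioms of set theory.
If $R=\mathbb{F}_2^{\,\omega}$, then $R/\soc(R)$ is the Boolean ring of sets of
integers modulo finite sets. Under the continuum hypothesis it has automorphisms
that come from no map on the integers (Rudin~\cite{Rudin}), while consistently it
has none (Shelah~\cite{Shelah}). Brown, Douglas, and Fillmore~\cite{BDF} asked
whether the Calkin algebra has outer automorphisms. It does under the continuum
hypothesis (Phillips and Weaver~\cite{PW}), and it does not under the open
coloring axiom (Farah~\cite{Farah}). Our first main result, Theorem~\ref{thm:SN},
shows that no such dependence occurs when the $V_i$ are infinite-dimensional.

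\begin{InfiniteSN}
Let $R$ and $S$ be left pseudocompact semisimple rings with no nonzero artinian
direct factors. Then every ring isomorphism $R/\soc(R)\to S/\soc(S)$ is, up to an
inner automorphism, induced by a ring isomorphism $R\to S$. In particular, if $V$
is any infinite-dimensional $K$-vector space, then every $K$-algebra automorphism
of $Q(V)$ is inner.
\end{InfiniteSN}

The difficulty is to manufacture a module out of operators that multiply
correctly only up to errors of finite rank. There are uncountably many errors,
and nothing is assumed about their size or position. Our second main result,
Theorem~\ref{thm:lift}, removes all of them at once.

\begin{InfiniteLift}
Let $R$ be a left pseudocompact semisimple ring with no nonzero artinian direct
factors, let $W$ be a vector space over a division ring, and let
$\Phi\colon R\to Q(W)$ be any ring homomorphism. Then there are a vector space
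$\tW$, a ring homomorphism $\rho\colon R\to\End(\tW)$, and a linear map
$u\colon\tW\to W$ with finite-dimensional kernel and cokernel, such that
\[
u\rho(x)=\Phi(x)u\quad\text{modulo finite rank, for all }x\in R.
\]
The representation $\rho$ is unique up to isomorphism.
\end{InfiniteLift}

We prove this for a larger class of rings, which includes the rings of
row-and-column-finite matrices and the ring $B(H)$ of bounded operators on a
Hilbert space. It follows that their algebra automorphisms modulo finite rank are
inner as well (Corollary~\ref{cor:BDF}). When $V$ has countable dimension, we also
find that every algebra endomorphism of $Q(V)$ is conjugate to a map
$x\mapsto\diag(x,\dots,x)$, exactly as in the classical theorem
(Corollary~\ref{cor:endo}). The counterpart for the Calkin algebra was proved by
Vaccaro~\cite{Vaccaro} under the open coloring axiom.

The closest earlier results that we know concern permutations. Alperin,
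Covington, and Macpherson~\cite{ACM} determined the automorphisms of the
symmetric group of a countable set modulo finitary permutations, and
Cornulier~\cite{Cornulier} developed a general theory of group actions defined up
to finite error. We know of no earlier solution of the linear problem. From
\cite{Cornulier} we take the term ``near action,'' and the plan of finding such an
action as an almost invariant part of a true one. Our bound on almost invariant
subspaces uses a diagonal argument of the kind found in Bergman's work on
symmetric groups~\cite{Bergman} and Mesyan's on endomorphism
rings~\cite{Mesyan}. For groups of operators, the passage from such a bound to an
invariant subspace is due to Wagner~\cite{Wagner}, following work of Bergman and
Lenstra~\cite{BL}; we prove the version for rings directly. The use of
commensurable lattices of Laurent series goes back to Tate~\cite{Tate}. The new
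ingredient is the construction in Section~\ref{sec:lifting}, which converts an
arbitrary near action into such a lattice.

Our results concern the ideal of finite rank operators only. They do not treat
the larger ideals of $\End(V)$ that exist in uncountable dimension, and they say
nothing about $B(H)$ modulo the compact operators.

Section~\ref{sec:almost} introduces the class of rings for which the lifting
theorem holds and studies their almost invariant subspaces. This yields the
uniqueness of lifts. Existence is proved in Section~\ref{sec:lifting}, and
Section~\ref{sec:auto} contains the applications.

\subsection{A reader's guide}

We allow families of division rings in order to cover all pseudocompact
semisimple rings at once. A reader who is interested only in $Q(V)$ may take every
family to consist of the single field $K$, read Sections~\ref{sec:almost}
and~\ref{sec:lifting}, and stop at Corollary~\ref{cor:out}. Apart from the
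description of pseudocompact semisimple rings quoted above, the proofs use only
standard facts of algebra and, for $B(H)$, the uniform boundedness principle.

\subsection{Some conventions}

We work in ZFC. Rings and their homomorphisms are unital, and no homomorphism is
assumed to be continuous. Scalars act on the right of vectors and operators on
the left.

\section{Linear algebra modulo finite rank}\label{sec:almost}

\subsection{Near actions}

Fix a family $\Delta=(\Delta_j)_{j\in J}$ of division rings. A \emph{space} over
$\Delta$ is a direct sum $W=\bigoplus W_j$ in which $W_j$ is a right vector space
over $\Delta_j$. Subspaces and linear maps are required to respect the
decomposition, and $\dim W=\sum\dim W_j$. Thus $\End(W)=\prod\End(W_j)$ is the
general left pseudocompact semisimple ring. Its socle is the ideal
$F(W)=\bigoplus F(W_j)$ of operators of finite rank, and we put
$Q(W)=\End(W)/F(W)$.

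For linear maps we write $f\equiv g$ if $f-g$ has finite rank. A linear map $u$ is
\emph{Fredholm} if its kernel and cokernel are finite-dimensional. Equivalently,
it has a \emph{quasi-inverse}, that is, a linear map $g$ with $gu\equiv1$ and
$ug\equiv1$. Over a single division ring, the \emph{index} of $u$ is the dimension
of the kernel minus that of the cokernel. It is additive under composition and
unchanged by perturbations of finite rank. Two subspaces are \emph{commensurable}
if their intersection has finite codimension in each.

\begin{definition}
Let $R$ be a ring. An \emph{$R$-space} is a space $W$ with a ring homomorphism
$R\to\End(W)$. A \emph{near $R$-space} is a space $W$ with a ring homomorphism
$\Phi\colon R\to Q(W)$, called a \emph{near action}. We write
$\varphi(x)\in\End(W)$ for a representative of $\Phi(x)$. A linear map
$u\colon W\to W'$ of near $R$-spaces is \emph{almost $R$-linear} if
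$u\varphi(x)\equiv\varphi'(x)u$ for all $x\in R$.
\end{definition}

Every $R$-space is a near $R$-space. The converse can fail even up to a Fredholm
change of coordinates.

\begin{example}
Let $W$ have basis $w_0,w_1,\dots$ over $K$. The shift $w_n\mapsto w_{n+1}$ is
invertible in $Q(W)$, so it defines a near action of $K[x,x^{-1}]$. In this near
action $x$ has index $-1$, while in any true action it has index $0$.
\end{example}

\subsection{Rings with countable sums}

The first condition below is the one that defines Wagoner's infinite sum
rings~\cite{Wagoner}. The second says that any sequence of elements can be stored
in a single element.

\begin{definition}\label{def:sums}
A ring $R$ \emph{has countable sums} if there are elements $i,p,s,t\in R$ and a
ring endomorphism $\tau$ of $R$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $pi=ts=ip+st=1$, and $\tau(x)=ixp+s\tau(x)t$ for all $x\in R$;
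\item for every sequence $x_0,x_1,\dots$ in $R$ there are $x\in R$ and integers
$m_n$ with $x_n=m_n\,p\,t^nxs^ni$ for all $n$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:sums}
(1) Let $V$ be a space whose components are all infinite-dimensional, and
identify $V$ with $V\oplus V\oplus\cdots$. Let $i$ and $p$ be the inclusion of and
the projection onto the initial summand, let $s$ and $t$ be the forward and
backward shifts, and put $\tau(x)=\diag(x,x,\dots)$. In (S2) take
$x=\diag(x_0,x_1,\dots)$ and $m_n=1$. This shows that $\End(V)$ has countable sums.
The same formulas apply to the endomorphism ring of any module that is isomorphic
to a countably infinite direct sum of copies of itself.

(2) If $I$ is an infinite set, a bijection $I\to I\times\omega$ shows in the same
way that the ring of row-and-column-finite $I\times I$ matrices over any ring has
countable sums.

(3) If $H$ is an infinite-dimensional Hilbert space, then $B(H)$ has countable
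sums. Use the Hilbert direct sum, choose integers $m_n>\|x_n\|$, and take
$x=\diag(x_n/m_n)$.
\end{example}

\begin{lemma}\label{lem:basic}
Suppose that $R$ has countable sums.
\begin{enumerate}
\item We have $ps=ti=0$. Moreover $p\tau(x)=xp$ and $t\tau(x)=\tau(x)t$ for all
$x\in R$.
\item Every finite-dimensional $R$-space is zero.
\item The ring $R^{\op}$ has countable sums.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $ps=p(ip+st)s=2ps$ we get $ps=0$, and $ti=0$ is similar. Now multiply the
formula for $\tau(x)$ on the left by $p$ and by $t$.

(2) For an $R$-space $W$, the map $w\mapsto(pw,tw)$ is a linear bijection
$W\to W\oplus W$, with inverse $(w,w')\mapsto iw+sw'$.

(3) Interchange $i$ with $p$, and $s$ with $t$.
\end{proof}

\subsection{Almost invariant subspaces}

A subspace $P$ of an $R$-space is \emph{almost invariant} if $(P+xP)/P$ is
finite-dimensional for every $x\in R$. To compare such a subspace with an
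invariant one, we need a fact about linear maps of bounded rank.

\begin{lemma}\label{lem:compression}
Let $P$ and $N$ be spaces, and let $G$ be an additive group of linear maps
$P\to N$ whose ranks have a common finite bound. Then there is a finite set
$E\subseteq G$ such that every element of $G$ maps $\bigcap_{g\in E}\ker g$ into
$\sum_{g\in E}\im g$.
\end{lemma}

\begin{proof}
Suppose not. Then we can recursively choose $g_n\in G$ and
$v_n\in\bigcap_{m<n}\ker g_m$ with $g_nv_n\notin\sum_{m<n}\im g_m$. We may take
$v_n$ to lie in a single component $P_{j_n}$. Choose a linear functional
$\xi_n\colon N\to\Delta_{j_n}$ that vanishes on $\sum_{m<n}\im g_m$ but not on
$g_nv_n$. Then
\[
\xi_n(g_nv_n)\neq0,\qquad\text{and}\qquad
\xi_a(g_mv_b)=0\ \text{ whenever }m<\max(a,b).
\]

Fix $r\geq1$, and consider $g=\sum_{m=1}^r\varepsilon_mg_m$ with
$\varepsilon_m\in\{0,1\}$. Let $A_n$ be the matrix
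$(\xi_a(gv_b))_{n\leq a,b\leq r}$, viewed as an endomorphism of the space
$\bigoplus_{a=n}^r\Delta_{j_a}$. It depends only on
$\varepsilon_n,\dots,\varepsilon_r$. Changing $\varepsilon_n$ alters its $(n,n)$
entry by a nonzero amount and leaves the other entries alone. If $A_{n+1}$ is
invertible, then its Schur complement in $A_n$ is altered by the same amount, so
some choice of $\varepsilon_n$ makes $A_n$ invertible. Choosing
$\varepsilon_r,\dots,\varepsilon_1$ in this order, we make $A_1$ invertible. Then
$g\in G$ has rank at least $r$. Since $r$ was arbitrary, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:almost}
Suppose that $R$ has countable sums, and let $P$ be an almost invariant subspace
of an $R$-space $N$. Then there is a finite set $E\subseteq R$ such that, with
\[
P_E=\{v\in P\mid xv\in P\text{ for all }x\in E\},
\]
the $R$-subspace $RP_E$ generated by $P_E$ is commensurable with $P$.
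\end{proposition}

\begin{proof}
For $x\in R$ let $\bar x\colon P\to N/P$ be the induced map, and let $\nu(x)$ be
its rank. The map $x$ sends $(P+yP)/P$ onto $(P+xP+xyP)/(P+xP)$, so
$\nu(xy)\leq\nu(x)+\nu(y)$. Also $\nu(mx)\leq\nu(x)$ for every integer $m$.

If $\nu$ were unbounded, we could choose $x_n\in R$ with $\nu(x_n)\geq n^2$. For
the element $x$ given by (S2), we would then have
\[
n^2\leq\nu(x_n)\leq\nu(p)+\nu(x)+\nu(i)+n\bigl(\nu(s)+\nu(t)\bigr)
\]
for all $n$, which is impossible. So Lemma~\ref{lem:compression} applies to the
additive group $\{\bar x\mid x\in R\}$. It gives a finite set $E\subseteq R$ with
$RP_E\subseteq P+\sum_{x\in E}xP$. The latter space contains $P$ with finite
codimension. Since $P_E\subseteq RP_E$ and $P_E$ has finite codimension in $P$,
the result follows.
\end{proof}

\begin{corollary}\label{cor:unique}
Suppose that $R$ has countable sums, and let $u\colon W\to W'$ be an almost
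$R$-linear map of $R$-spaces. Then there is a unique $R$-linear map of spaces
$v\colon W\to W'$ with $v\equiv u$. If $u$ is Fredholm, then $v$ is bijective.
\end{corollary}

\begin{proof}
The graph of $u$ is almost invariant in $W\oplus W'$, so it is commensurable with
an $R$-subspace $\Gamma$. The projection $\Gamma\to W$ is $R$-linear and Fredholm.
By Lemma~\ref{lem:basic}(2), any such map is bijective. Thus $\Gamma$ is the graph
of an $R$-linear map $v$, which agrees with $u$ on a subspace of finite
codimension. The same lemma shows that an $R$-linear map of finite rank is zero,
which gives uniqueness, and that $v$ is bijective if it is Fredholm.
\end{proof}

\section{Infinite lifting theorem}\label{sec:lifting}

In this section $R$ has countable sums, with $i,p,s,t,\tau$ as in
Definition~\ref{def:sums}, and $(W,\Phi)$ is a near $R$-space over $\Delta$.

The idea is as follows. The ring $Q(W)$ has a true action on Laurent series over
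$W$, modulo the series whose coefficients span a finite-dimensional space. Inside
this module we find a lattice whose reduction modulo the variable is essentially
$W$. We then move the lattice to an invariant one.

\subsection{A lattice of power series}

We begin by choosing a good representative of the backward shift.

\begin{lemma}\label{lem:T}
The class $\Phi(t)$ has a surjective representative $T$. If $U=\ker T$, then
$\varphi(p)$ restricts to a Fredholm map $U\to W$.
\end{lemma}

\begin{proof}
Let $T$ be any representative. Its cokernel is finite-dimensional, because
$T\varphi(s)\equiv1$. If $W_j$ is finite-dimensional, then the kernel and cokernel
of $T$ on $W_j$ have equal dimension. If $W_j$ is infinite-dimensional, then so is
the kernel of $T$ on $W_j$, because $\varphi(p)\varphi(i)\equiv1$ and
$T\varphi(i)\equiv0$. Hence some linear map sends $\ker T$ onto a complement of
$\im T$. Extend it by zero on a complement of $\ker T$ and add it to $T$. This
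makes $T$ surjective.

Let $\pi$ be a projection of $W$ onto $U$. Since $T$ is injective on $\ker\pi$ and
$T\varphi(i)\equiv0$, we have $\pi\varphi(i)\equiv\varphi(i)$. Thus
$\varphi(p)\pi\varphi(i)\equiv1$. From
$\varphi(i)\varphi(p)\equiv1-\varphi(s)T$ we get
$\pi\varphi(i)\varphi(p)|_U\equiv1_U$. So $\pi\varphi(i)$ is a quasi-inverse of
$\varphi(p)|_U$.
\end{proof}

Fix such a $T$, and write $\hat x=\varphi(\tau(x))$ for $x\in R$. By
Lemma~\ref{lem:basic}(1),
\begin{equation}\label{eq:hat}
T\hat x\equiv\hat xT
\qquad\text{and}\qquad
\varphi(p)\hat x\equiv\varphi(x)\varphi(p).
\end{equation}

Let $z$ be a central variable, and consider the families of rings
$\Oo=(\Delta_j[[z]])_{j\in J}$ and $L=(\Delta_j((z)))_{j\in J}$. The members of
$\Oo$ are noetherian, and those of $L$ are division rings. By an
\emph{$\Oo$-module} we mean a direct sum of right modules over the members of
$\Oo$. Submodules of finitely generated $\Oo$-modules are finitely generated. A
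finitely generated $\Oo$-module in which every element is killed by a power of $z$
is finite-dimensional over $\Delta$.

Put $W[[z]]=\bigoplus W_j[[z]]$ and $W((z))=\bigoplus W_j((z))$. Let $W_\fin$ be
the union of the subspaces $Z((z))$ of $W((z))$, where $Z$ ranges over the
finite-dimensional subspaces of $W$. Then
\[
N=W((z))/W_\fin
\]
is a space over $L$. The ring $\End(W)$ acts on $W((z))$ coefficient by
coefficient. It preserves $W_\fin$, and $F(W)$ maps all of $W((z))$ into $W_\fin$.
Hence $Q(W)$ acts on $N$. We make $N$ into an $R$-space by means of the
homomorphism $\Phi\tau$, so that $x\in R$ acts as $\hat x$.

For $\Oo$-submodules $A,B\subseteq N$, write $A\preceq B$ if $A\subseteq B+C$ for
some finitely generated $\Oo$-submodule $C$. Equivalently, $A/(A\cap B)$ is
finitely generated. This relation is transitive, and $A\preceq B$ implies
$xA\preceq xB$. Write $A\sim B$ if $A\preceq B$ and $B\preceq A$.

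Let $T-z$ denote the $L$-linear map $w\mapsto Tw-wz$, and put
\[
\Lambda=\{w\in W[[z]]\mid(T-z)w=0\}.
\]
A series $\sum w_nz^n$ in $W[[z]]$ lies in $\Lambda$ if and only if $Tw_0=0$ and
$Tw_{n+1}=w_n$ for all $n\geq0$.

\begin{lemma}\label{lem:lattice}
The $\Oo$-module $\Lambda$ has the following properties.
\begin{enumerate}
\item Taking constant terms gives an isomorphism $\Lambda/\Lambda z\cong U$.
\item The map $T-z$ is injective on $W_\fin$. In particular, we may regard
$\Lambda$ as an $\Oo$-submodule of $N$.
\item We have $x\Lambda\preceq\Lambda$ for every $x\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $T$ is surjective, every $w_0\in U$ is the constant term of an element
of $\Lambda$. If $w\in\Lambda$ has constant term zero, then $wz^{-1}\in\Lambda$.

(2) Suppose that $0\neq w\in W_j((z))$ satisfies $(T-z)w=0$, and let $w_m$ be its
lowest nonzero coefficient. Then $Tw_m=0$ and $T^nw_{m+n}=w_m$ for all $n\geq0$. So
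$w_m,w_{m+1},\dots$ are linearly independent, and $w\notin W_\fin$.

(3) By \eqref{eq:hat}, the image $Z$ of $T\hat x-\hat xT$ is finite-dimensional.
For $w\in\Lambda$ we have
\begin{equation}\label{eq:error}
(T-z)\hat xw=(T\hat x-\hat xT)w\in Z[[z]].
\end{equation}
Thus $T-z$ embeds the quotient $(\Lambda+\hat x\Lambda)/\Lambda$, formed in
$W[[z]]$, into the finitely generated $\Oo$-module $Z[[z]]$. So this quotient is
finitely generated, and the same holds after passing to $N$.
\end{proof}

\subsection{An invariant lattice}

We now apply Proposition~\ref{prop:almost} twice, first over $L$ and then over
$\Delta$.

\begin{proposition}\label{prop:invariant}
There is an $R$-invariant $\Oo$-submodule $\Lambda'\subseteq N$ with
$\Lambda'\sim\Lambda$.
\end{proposition}

\begin{proof}
Let $P=\Lambda L=\bigcup_m\Lambda z^{-m}$. By Lemma~\ref{lem:lattice}(3), this is
an almost invariant subspace of $N$ over $L$. Choose a finite set $E\subseteq R$
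as in Proposition~\ref{prop:almost}, and put $N_1=RP_E$. The module
\[
\Lambda_E=\{w\in\Lambda\mid xw\in\Lambda\text{ for all }x\in E\}
\]
is contained in $P_E$, and hence in $N_1$. The quotient $\Lambda/\Lambda_E$ embeds
in $\bigoplus_{x\in E}(\Lambda+x\Lambda)/\Lambda$, so it is finitely generated.
Therefore $\Lambda\cap N_1\sim\Lambda$.

The subspace $(\Lambda\cap N_1)L=P\cap N_1$ has finite codimension in $N_1$ over
$L$. By adjoining finitely many elements of $N_1$ to $\Lambda\cap N_1$, we obtain
an $\Oo$-module $\Lambda_1$ with
\[
\Lambda_1\sim\Lambda\qquad\text{and}\qquad\Lambda_1L=N_1.
\]

Let $x\in R$. Since $x\Lambda_1\preceq x\Lambda\preceq\Lambda\preceq\Lambda_1$, the
module $(\Lambda_1+x\Lambda_1)/\Lambda_1$ is finitely generated. Each of its
elements is killed by a power of $z$, because
$x\Lambda_1\subseteq N_1=\Lambda_1L$. So it is finite-dimensional over $\Delta$. In
other words, $\Lambda_1$ is almost invariant when $N$ is viewed as an $R$-space
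over $\Delta$.

Proposition~\ref{prop:almost} now gives a finite set $E'\subseteq R$ such that
$\Lambda'=R(\Lambda_1)_{E'}$ is commensurable with $\Lambda_1$ over $\Delta$. The
action of $R$ is $\Oo$-linear, so $(\Lambda_1)_{E'}$ and $\Lambda'$ are
$\Oo$-submodules. Hence $\Lambda'\sim\Lambda_1\sim\Lambda$.
\end{proof}

\subsection{The lifting theorem}

It remains to reduce $\Lambda'$ modulo $z$ and compare the result with $W$.

\begin{theorem}\label{thm:lift}
Let $R$ be a ring with countable sums, and let $W$ be a near $R$-space. Then there
are an $R$-space $\tW$ and an almost $R$-linear Fredholm map $u\colon\tW\to W$. If
$u'\colon\tW'\to W$ is another such map, then there is a unique isomorphism of
$R$-spaces $v\colon\tW\to\tW'$ with $u'v\equiv u$.
\end{theorem}

\begin{proof}
For the last assertion, compose $u$ with a quasi-inverse of $u'$ and apply
Corollary~\ref{cor:unique}. We turn to existence.

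For an $\Oo$-submodule $A\subseteq N$, write $\overline A=A/Az$, a space over
$\Delta$. If $A\subseteq B$ and $B/A$ is finitely generated, then the natural map
$\overline A\to\overline B$ is Fredholm. Indeed, $z$ acts injectively on $B$, so
the snake lemma identifies the kernel and cokernel of this map with those of $z$
on $B/A$. These are finitely generated and killed by $z$.

Let $\Lambda'$ be as in Proposition~\ref{prop:invariant}, and let
$\tW=\overline{\Lambda'}$, which is an $R$-space. Put $A=\Lambda\cap\Lambda'$. The
two inclusions of $A$ induce Fredholm maps
\[
\alpha\colon\overline A\to\tW
\qquad\text{and}\qquad
\beta\colon\overline A\to\overline\Lambda=U.
\]
Choose a Fredholm map $h\colon\tW\to U$ with $h\alpha\equiv\beta$. We claim that
for every $x\in R$,
\begin{equation}\label{eq:claim}
\hat xh\equiv hx\quad\text{as maps }\tW\to W.
\end{equation}

Let $A_x=\{w\in A\mid xw\in A\}$. Multiplication by $x$ embeds $A/A_x$ in
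$\Lambda'/A$, so the inclusion of $A_x$ induces a Fredholm map
$\gamma\colon\overline{A_x}\to\overline A$. Multiplication by $x$ induces a second
map $\gamma'\colon\overline{A_x}\to\overline A$, and
$x\alpha\gamma=\alpha\gamma'$.

Regard $w\in A_x$ as a power series in $\Lambda$, and let $w'\in\Lambda$ be the
power series that represents $xw\in A$. The assignment $w\mapsto\hat xw-w'$ is an
$\Oo$-linear map from $A_x$ to $W_\fin\cap W[[z]]$. By \eqref{eq:error}, the map
$T-z$ sends its image into $Z[[z]]$, where $Z$ is finite-dimensional. By
Lemma~\ref{lem:lattice}(2), this image is therefore finitely generated. So it lies
in $Z'[[z]]$ for a single finite-dimensional subspace $Z'\subseteq W$. Taking
constant terms, we find that $\hat x\beta\gamma-\beta\gamma'$ has its image in
$Z'$. Consequently
\[
\hat xh\alpha\gamma\equiv\hat x\beta\gamma\equiv\beta\gamma'
\equiv h\alpha\gamma'=hx\alpha\gamma.
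\]
Since $\alpha\gamma$ is Fredholm, this proves \eqref{eq:claim}.

Finally, put $u=\varphi(p)h$. This map is Fredholm by Lemma~\ref{lem:T}, and
\eqref{eq:claim} and \eqref{eq:hat} give
$ux\equiv\varphi(p)\hat xh\equiv\varphi(x)u$.
\end{proof}

Together, Theorem~\ref{thm:lift} and Corollary~\ref{cor:unique} give an
equivalence of categories between $R$-spaces and near $R$-spaces, where the
morphisms of the latter are the almost $R$-linear maps modulo finite rank.

\section{Automorphisms modulo the socle}\label{sec:auto}

To recognize the lifts given by Theorem~\ref{thm:lift}, we use the following
standard observation.

\begin{lemma}\label{lem:tensor}
Let $e$ be an idempotent of a ring $R$ such that $Re$ is a simple module. For
every $R$-space $Y$, multiplication gives an isomorphism
$Re\otimes_{eRe}eY\to ReY$.
\end{lemma}

\begin{proof}
The map is onto, and it is injective on $eRe\otimes eY=eY$. So $e$ kills its
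kernel. Since $eRe$ is a division ring, the domain is a direct sum of copies of
$Re$. A nonzero kernel would thus contain a copy of $Re$, which $e$ does not kill.
\end{proof}

If $V$ is a vector space over $D$ and $e\in R=\End(V)$ is an idempotent of rank
one, then $Re\cong V$, $eRe\cong D$, and $ReR=F(V)$. The lemma then says that
$F(V)Y\cong V\otimes_DeY$.

\subsection{Pseudocompact semisimple rings}

\begin{theorem}\label{thm:SN}
Let $R=\prod_{k\in I}\End(V_k)$ and $S=\prod_{j\in J}\End(W_j)$, where the $V_k$
and $W_j$ are infinite-dimensional vector spaces over division rings $D_k$ and
$\Delta_j$. Let $\Phi\colon R/\soc(R)\to S/\soc(S)$ be a ring isomorphism. Then
there are a bijection $j\mapsto k(j)$ from $J$ to $I$, isomorphisms
$D_{k(j)}\cong\Delta_j$, and semilinear bijections $V_{k(j)}\to W_j$, such that
the resulting isomorphism $R\to S$ induces $\Phi$ up to an inner automorphism of
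$S/\soc(S)$.
\end{theorem}

\begin{proof}
Through $\Phi$, the space $W=\bigoplus W_j$ is a near $R$-space. Let
$u\colon\tW\to W$ be as in Theorem~\ref{thm:lift}, and let
$\rho\colon R\to\End(\tW)$ be the action. Conjugation by $u$ identifies $Q(\tW)$
with $Q(W)$, so $\rho$ induces an isomorphism $R/\soc(R)\to Q(\tW)$. In
particular, every operator on $\tW$ differs from some $\rho(x)$ by an operator of
finite rank. Note also that $\dim\tW_j=\dim W_j$ for each $j$.

Fix $j\in J$. We first show that $\tW_j$ has no nonzero proper $R$-subspace $Y$.
Such a $Y$ would be almost invariant under all of $\End(\tW_j)$. By
Lemma~\ref{lem:basic}(2), it would also have infinite dimension and infinite
codimension. But then some operator would map $Y$ onto an infinite-dimensional
subspace of a complement, a contradiction.

Next we show that $\soc(R)$ does not kill $\tW_j$. Let $y\in\End(\tW)$ be injective
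with one-dimensional cokernel on $\tW_j$, and the identity on the other
components. Choose $x\in R$ with $\rho(x)\equiv y$. Then $x$ is a unit modulo
$\soc(R)$. If $\soc(R)$ killed $\tW_j$, then $x$ would act bijectively on $\tW_j$,
whereas it acts with index $-1$.

Hence some idempotent $e\in\End(V_k)$ of rank one acts nontrivially on $\tW_j$. By
Lemma~\ref{lem:tensor} and the previous steps,
\[
\tW_j\cong V_k\otimes_{D_k}M,\qquad\text{where }M=e\tW_j.
\]
Put $k(j)=k$. Choose a basis $(v_b)$ of $V_k$, so that
$\tW_j=\bigoplus_bv_b\otimes M$. For $m\in\End_{\Delta_j}(M)$, the block diagonal
operator with every block equal to $m$ differs from some $\rho(x)$ by an operator
of finite rank. The image of the difference lies in finitely many of the summands
$v_b\otimes M$. So for all but finitely many $b$, the $(b,b)$ entry of the $k$th
component of $x$, which is an element of $D_k$, acts on $M$ as $m$. Thus
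$D_k\to\End_{\Delta_j}(M)$ is onto. It follows that $\dim M=1$ and
$D_k\cong\Delta_j$, and that $R$ acts on $\tW_j$ through a semilinear bijection
$V_k\to\tW_j$.

Suppose that $k(j)=k(j')=k$ with $j\neq j'$. Choose $x\in R$ such that $\rho(x)$ is
congruent to the projection onto $\tW_j$. The $k$th component of $x$ is then
congruent to both $1$ and $0$, which is absurd. If some $k\in I$ is not of the form
$k(j)$, then the identity of $\End(V_k)$ kills $\tW$, although it does not lie in
$\soc(R)$. This is also impossible. So $j\mapsto k(j)$ is a bijection.

Finally, choose a linear bijection $g\colon\tW\to W$. Then
$x\mapsto g\rho(x)g^{-1}$ is an isomorphism $R\to S$ of the required form. The
induced map on quotients differs from $\Phi$ by conjugation with the class of the
Fredholm operator $ug^{-1}$, which is a unit of $S/\soc(S)$.
\end{proof}

Write $\Out(R)$ for the group of ring automorphisms of $R$ modulo inner ones.

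\begin{corollary}\label{cor:out}
For $R$ as in Theorem~\ref{thm:SN}, the natural map
$\Out(R)\to\Out(R/\soc(R))$ is an isomorphism. If $V$ is an infinite-dimensional
vector space over a field $K$, then every $K$-algebra automorphism of $Q(V)$ is
inner.
\end{corollary}

\begin{proof}
The map is onto by the theorem. Let $V=\bigoplus V_k$, and suppose that an
automorphism $\theta$ of $R$ induces conjugation by the class of a Fredholm
operator $u$ on $V$. Then $u$ is almost $R$-linear from $V$ to $V$ with the action
twisted by $\theta$. By Corollary~\ref{cor:unique}, there is a unit $v\in R$ with
$vx=\theta(x)v$ for all $x$. So $\theta$ is inner.

For the second assertion, conjugation by a $\sigma$-semilinear bijection sends the
scalar $\lambda$ to $\sigma(\lambda)$. So the semilinear bijection given by the
theorem is linear when $\Phi$ fixes $K$.
\end{proof}

\begin{example}
Artinian factors must be excluded. For $R=\mathbb{F}_2^{\,\omega}$, the shift
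induces an automorphism of the commutative ring $R/\soc(R)$ that comes from no
permutation of $\omega$, and hence from no automorphism of $R$. By Rudin's
theorem~\cite{Rudin}, under the continuum hypothesis this quotient has
$2^{2^{\aleph_0}}$ automorphisms, while there are only $2^{\aleph_0}$ maps
$\omega\to\omega$.
\end{example}

\subsection{Homomorphisms and derivations}

In countable dimension, the lifting theorem classifies all homomorphisms. It also
shows that each of them comes from one that is continuous in the finite topology.

\begin{theorem}\label{thm:hom}
Let $V$ and $W$ be vector spaces over division rings $D$ and $\Delta$, with
$\dim V=\aleph_0$ and $\dim W<2^{\aleph_0}$. For every ring homomorphism
$\Phi\colon\End(V)\to Q(W)$ there are a $(D,\Delta)$-bimodule $M$, unique up to
isomorphism, and a Fredholm map $u\colon V\otimes_DM\to W$ with
$u(x\otimes1)\equiv\varphi(x)u$ for all $x$. The homomorphism $\Phi$ factors
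through $Q(V)$ if and only if $M$ is finite-dimensional over $\Delta$.
\end{theorem}

\begin{proof}
Let $\tW$ be the lift of $W$. Then $Y=\tW/F(V)\tW$ is a $Q(V)$-space of dimension
less than $2^{\aleph_0}$. Take $2^{\aleph_0}$ infinite subsets of a basis of $V$,
any two of which have finite intersection. The corresponding coordinate
projections are orthogonal idempotents of $Q(V)$, and each of them generates
$Q(V)$ as a two-sided ideal. If $Y\neq0$, their images in $Y$ are therefore nonzero
and independent, contrary to the bound on $\dim Y$.

So $Y=0$, and Lemma~\ref{lem:tensor} gives $\tW\cong V\otimes_DM$, where $M=e\tW$
for an idempotent $e$ of rank one. Uniqueness of $M$ follows from that of $\tW$.
Finally, $\Phi$ kills $F(V)$ if and only if $e$ acts on $\tW$ with finite rank.
\end{proof}

\begin{corollary}\label{cor:endo}
Let $V$ be a vector space of dimension $\aleph_0$ over a field $K$.
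\begin{enumerate}
\item Every $K$-algebra endomorphism of $Q(V)$ is conjugate, for a unique
$n\geq1$, to the map induced by $x\mapsto\diag(x,\dots,x)$ and an identification
$V^n\cong V$.
\item Let $\Phi\colon\End(V)\to Q(V)$ be a $K$-algebra homomorphism, and let
$C\subseteq\End(V)$ be a diagonalizable subalgebra. Then $\Phi(C)$ is conjugate to
the image in $Q(V)$ of a diagonalizable subalgebra of $\End(V)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hom} with $W=V$. Since the homomorphism is $K$-linear, the
left and right actions of a scalar on $V\otimes M$ differ by an operator of finite
rank. As $V$ is infinite-dimensional, they agree on $M$. So $V\otimes M$ is a
direct sum of copies of $V$, and it has dimension $\aleph_0$. Both statements
follow.
\end{proof}

\begin{corollary}
If $V$ is any infinite-dimensional vector space over a field $K$, then every
$K$-linear derivation of $Q(V)$ is inner.
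\end{corollary}

\begin{proof}
Let $R=\End(V)$, and let $\delta$ be such a derivation. Writing $\bar x$ for the
class of $x$, define a near action of $R$ on $W=V\oplus V$ by
\[
\Phi(x)=\begin{pmatrix}\bar x&\delta(\bar x)\\0&\bar x\end{pmatrix}.
\]
Let $u\colon\tW\to W$ be its lift. The subring $K\subseteq R$ acts on $\tW$ by
scalar multiplication, since for each scalar the difference of the two actions is
$R$-linear and has finite rank. The second projection $q\colon W\to V$ is almost
$R$-linear. By Corollary~\ref{cor:unique}, $qu$ is congruent to an $R$-linear map
$\tW\to V$, which is onto by Lemma~\ref{lem:basic}(2). This map has an $R$-linear
section, because $V$ is a projective $R$-module. Composing the section with $u$
gives an almost $R$-linear map $V\to V\oplus V$ that is congruent to
$v\mapsto(av,v)$ for some $a\in R$. This means that
$\bar x\bar a+\delta(\bar x)=\bar a\bar x$ for all $x$.
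\end{proof}

\subsection{Operators with adjoints}

Let $V\neq0$ be a vector space over $D$. Its dual $V^*$ is a left $D$-vector space,
on which $\End(V)$ acts from the right by composition. Fix a subspace
$V^\vee\subseteq V^*$ that separates the points of $V$. We call $(V,V^\vee)$ a
\emph{dual pair}. If $(W,W^\vee)$ is another dual pair over $D$, then a linear map
$u\colon V\to W$ \emph{has an adjoint} if $W^\vee u\subseteq V^\vee$.

Let $\Ll(V)$ be the ring of operators on $V$ that have adjoints, and let
$\Ff(V)=\Ll(V)\cap F(V)$. This ideal is spanned by the operators
$v\otimes\xi\colon w\mapsto v\xi(w)$ with $v\in V$ and $\xi\in V^\vee$. It follows
that $V$ is a simple $\Ll(V)$-module, and that the remark after
Lemma~\ref{lem:tensor} holds with $\Ll(V)$ and $\Ff(V)$ in place of $\End(V)$ and
$F(V)$.

\begin{theorem}\label{thm:pairs}
Let $(V,V^\vee)$ and $(W,W^\vee)$ be dual pairs over division rings $D$ and
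$\Delta$, such that $R=\Ll(V)$ and $S=\Ll(W)$ have countable sums. Let
$\Phi\colon R/\Ff(V)\to S/\Ff(W)$ be a ring isomorphism. Then, after identifying
$D$ with $\Delta$ by a suitable isomorphism, there are mutually quasi-inverse
linear maps $u\colon V\to W$ and $g\colon W\to V$, both having adjoints, such that
$\Phi$ is induced by $x\mapsto uxg$.
\end{theorem}

\begin{proof}
Both $V$ and $W$ are infinite-dimensional, by Lemma~\ref{lem:basic}(2). Through
$\Phi$, the space $W$ is a near $R$-space. Let $u\colon\tW\to W$ be its lift.

If $Y\subseteq\tW$ is an $R$-subspace, then $uY$ is almost invariant under $S$. By
Proposition~\ref{prop:almost}, it is commensurable with $0$ or with $W$. So $Y=0$
or $Y=\tW$, by Lemma~\ref{lem:basic}(2). If $\Ff(V)$ killed $\tW$, then $S$ would
act on $\tW$ through $\Phi^{-1}$, and $u$ would be almost $S$-linear.
Corollary~\ref{cor:unique} would then give $\tW\cong W$ as $S$-spaces. This is
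impossible, since $\Ff(W)$ would kill the first and not the second. Hence
$\tW\cong V\otimes_DM$ for a $(D,\Delta)$-bimodule $M$. It is finite-dimensional
over $\Delta$, since $\Ff(V)$ acts on $\tW$ by operators of finite rank.

In the same way, $\Phi^{-1}$ gives a $(\Delta,D)$-bimodule $M'$ that is
finite-dimensional over $D$, and an almost $S$-linear Fredholm map
$u'\colon W\otimes_\Delta M'\to V$. The composite
\[
u'(u\otimes1)\colon V\otimes_DM\otimes_\Delta M'\to V
\]
is Fredholm and almost $R$-linear. By Corollary~\ref{cor:unique}, its domain and
codomain are isomorphic $R$-spaces. Applying an idempotent of rank one, we get
$M\otimes_\Delta M'\cong D$ as bimodules. So $M$ and $M'$ are one-dimensional on
the right, and their left actions are given by embeddings $\sigma\colon D\to\Delta$
and $\sigma'\colon\Delta\to D$ with $\sigma'\sigma$ onto. Thus $\sigma$ is an
isomorphism, and we use it to identify $D$ with $\Delta$.

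Now $u$ is a linear Fredholm map $V\to W$. Let $g$ be a quasi-inverse. Whenever
$x\in R$ and $y\in S$ correspond under $\Phi$, we have $ux\equiv yu$ and
$xg\equiv gy$. It remains to adjust $u$ and $g$ so that they have adjoints.

Regard $W^*$ as an $S^{\op}$-space over $D^{\op}$. The subspace $V^\vee g$ is
infinite-dimensional, and it is almost invariant because $gy\equiv xg$. By
Lemma~\ref{lem:basic}(3) and Proposition~\ref{prop:almost}, it is commensurable
with a nonzero invariant subspace. Every such subspace contains $W^\vee$, because
$\eta\circ(w\otimes\zeta)=\eta(w)\zeta$. So $W^\vee$ lies in the sum of $V^\vee g$
and a finite-dimensional space. Since $gu\equiv1$, the map
\[
c\colon W^\vee\to V^*/V^\vee,\qquad c(\zeta)=\zeta u+V^\vee,
\]
therefore has a finite-dimensional image $C$.

For a finite-dimensional subspace $Z\subseteq W$, let $Z^\perp$ be its annihilator
in $W^\vee$. Choose $Z_0$ so that $C_0=c(Z_0^\perp)$ has the least possible
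dimension. Then $c(Z^\perp)=C_0$ whenever $Z\supseteq Z_0$. Given corresponding
elements $x$ and $y$, take $Z=Z_0+\im(ux-yu)$. For $\zeta\in Z^\perp$ we have
$\zeta ux=\zeta yu$ and $\zeta y\in W^\vee$, so $C_0x\subseteq C$. Thus $C_0R$ is a
finite-dimensional $R^{\op}$-space, and $C_0=0$ by Lemma~\ref{lem:basic}.

Since $W^\vee$ separates points, there is an idempotent $f\in\Ff(W)$ with image
$Z_0$. Then $W^\vee(1-f)\subseteq Z_0^\perp$, so $(1-f)u$ has an adjoint. We replace
$u$ by this map and adjust $g$ symmetrically. Now $uxg-y$ has finite rank and has
an adjoint, so it lies in $\Ff(W)$.
\end{proof}

\begin{corollary}\label{cor:BDF}
Let $B$ be the algebra of row-and-column-finite matrices of some infinite size
over a field, or the algebra $B(H)$ for an infinite-dimensional Hilbert space $H$.
Let $\Ff$ be the ideal of its elements of finite rank. Then every algebra
automorphism of $B/\Ff$ is inner. Every ring automorphism of $B/\Ff$ preserves the
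index of units; in particular, none sends the class of a one-sided shift to its
inverse.
\end{corollary}

\begin{proof}
In the first case, $B=\Ll(V)$ where $V^\vee$ is spanned by the coordinate
functionals of a basis. In the second, $B=\Ll(H)$ where $H^\vee$ consists of the
bounded functionals, by the uniform boundedness principle. Both rings have
countable sums by Example~\ref{ex:sums}, so Theorem~\ref{thm:pairs} applies. For an
algebra automorphism, the automorphism of the scalar field is the identity, as in
Corollary~\ref{cor:out}. Then $u$ and $g$ lie in $B$ and represent mutually inverse
units of $B/\Ff$. In general, conjugation by a semilinear Fredholm map preserves
the index.
\end{proof}

When $\dim V$ is uncountable, the other nonzero proper ideals of $\End(V)$ consist
of the operators of rank less than an uncountable cardinal. Our argument needs the
error $T\hat x-\hat xT$ to have finite rank, and we do not know whether the
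quotients by these ideals have outer algebra automorphisms.

\end{document}
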